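\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Fr}{{\mathbb F}_2^r}
\newcommand{\sig}{\sigma}
\newcommand{\Gam}{\Gamma}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title[Large Minimal $1$-Saturating Sets]%
  {Large Minimal $1$-Saturating Sets \\ in Binary Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short, self-contained proof of the theorem of Grynkiewicz and Lev
which describes, in terms of complete caps, all minimal $1$-saturating sets
in $\PG(r-1,2)$ with more than $\frac{11}{36}\,2^r+3$ points. Algebraically,
the theorem says that such a set, with $0$ adjoined, is a translate of
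$S\cup\{0\}$ for a maximal sum-free set $S$. The proof also covers all sets
with more than $\frac3{10}\,2^r+\frac92$ points.

The main step is a count of pairs of uniquely representable sums, which
replaces the addition theorems and the analysis of coset types of the
original argument.
\end{abstract}

\maketitle

\section{Minimal Saturating Sets: The Classification Theorem.}

For an integer $r\ge1$, identify the points of $\PG(r-1,2)$ with the non-zero
elements of the group $\Fr$, and for $A\seq\Fr$ put
$2A:=\{a+b\colon a,b\in A\}$. A set $A\seq\Fr\stm\{0\}$ is
\emph{$1$-saturating} if $A\cup2A=\Fr$, and it is a \emph{minimal}
$1$-saturating set if none of its proper subsets shares this property. A set
$S\seq\Fr$ is \emph{sum-free}, or a \emph{cap}, if $S\cap2S=\varnothing$. An
element can be added to a non-empty sum-free set $S$, keeping it sum-free,
exactly when it lies outside $S\cup2S$. Hence the maximal sum-free sets, or
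\emph{complete caps}, are the sum-free sets with $S\cup2S=\Fr$.

Large complete caps were described by Davydov and Tombak \cite{dt}.
Grynkiewicz and Lev \cite[Theorem~1]{gl} showed that every minimal
$1$-saturating set of size greater than $\frac{11}{36}\,2^r+3$ comes from a
complete cap. We prove their theorem with the threshold
  $$ M_r:=\min\Big\{\frac{11}{36}\,2^r+3,\ \frac3{10}\,2^r+\frac92\Big\}, $$
in which the second term is the smaller one for $r\ge9$.

\begin{theorem}\label{t:main}
Suppose that $r\ge1$ and that $A\seq\Fr\stm\{0\}$ satisfies $|A|>M_r$. Then
$A$ is a minimal $1$-saturating set if and only if
  $$ A=\big(s+(S\cup\{0\})\big)\stm\{0\} $$
for some maximal sum-free set $S\seq\Fr$ and some $s\in S\cup\{0\}$.
\end{theorem}

It is conjectured in \cite{gl} that $|A|\ge2^{r-2}+3$ suffices when $r\ge6$;
we do not settle this conjecture.

The only earlier proof known to us is that of \cite{gl}. It relies on
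Kneser's theorem \cite{kn} and on Grynkiewicz's extension of Pollard's
theorem \cite{g}. In its main case, the cosets of a subgroup of order $8$ are
sorted into nine types, and the constant $\frac{11}{36}$ comes from a linear
program in the numbers of cosets of these types. The proof below uses none of
this, and assumes no result from the literature.

We do keep the framework of \cite{gl}. Round sets, the unique representation
graph, and the plan of showing that this graph is a star all originate there,
as do several elementary observations which are credited and reproved below.
The main new ingredient is the pair of inequalities in Claim~\ref{m:pairs},
together with their summation over the group.

\section{Round Sets and Uniquely Representable Sums.}\label{s:round}

In this section we state a theorem on round sets, prove our basic estimate,
and derive Theorem~\ref{t:main} from the former. The theorem on round sets is
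reduced to a single case in Section~\ref{s:stars}, and that case is excluded
in Section~\ref{s:pairs}.

Let $A\seq\Fr$ with $|A|\ge2$. For $g\ne0$, denote by $\nu(g)$ the number of
two-element subsets of $A$ with sum $g$, so that $|A\cap(A+g)|=2\nu(g)$, and
let $D(A):=\{g\ne0\colon\nu(g)=1\}$. The \emph{unique representation graph}
$\Gam(A)$ has vertex set $A$, with $a$ and $b$ adjacent if $a+b\in D(A)$.
We identify each edge with the sum of its endpoints. Thus $D(A)$ is the edge
set, and for $d\in D(A)$ and $a\in A$,
\begin{equation}\label{e:end}
  d\in a+A \quad\text{if and only if}\quad a\text{ is an endpoint of }d.
\end{equation}
Deleting an element $a$ from $A$ removes from $2A$ precisely the edges at
$a$. The set $A$ is called \emph{round} if every such deletion makes $2A$
smaller, that is, if $\Gam(A)$ has no isolated vertices.

Let $g\in A$, and write $A=g+(S\cup\{0\})$ with $0\notin S$. Apart from
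$g+(g+t)$, the representations of an element $t\in S$ as a sum of two
elements of $A$ are those of the form $(g+t_1)+(g+t_2)$ with $t_1,t_2\in S$
and $t_1+t_2=t$. Hence, as noted in \cite[Lemma~8]{gl},
\begin{equation}\label{e:star}
  g\text{ is adjacent to all other vertices if and only if }
  S\text{ is sum-free}.
\end{equation}
The following statement therefore contains \cite[Theorem~7]{gl}.

\begin{theorem}\label{t:round}
If $r\ge1$ and $A\seq\Fr$ is a round set with $|A|>M_r$, then $\Gam(A)$ is a
star.
\end{theorem}

Our basic estimate says that a sum of two edges has many representations,
and gains one more for every pair of edges with the same sum lying away from
the first edge. Part (i) is from \cite[Proposition~9]{gl}, and part (ii)
refines the count used there.

\begin{proposition}\label{p:basic}
Suppose that $A\seq\Fr$ and $|A|>2^{r-2}+3$.
\begin{itemize}
\item[(i)] The set $D(A)$ is sum-free; in particular, $\Gam(A)$ has no
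  triangles.
\item[(ii)] Let $d,d'$ be distinct edges and put $\sig:=d+d'$. If there are
  $p$ unordered pairs of edges $\{f,f'\}$ such that $f+f'=\sig$ and neither
  $f$ nor $f'$ shares an endpoint with $d$, then
  $$ \nu(\sig)\ge|A|-2^{r-2}-2+p. $$
\end{itemize}
\end{proposition}

\begin{proof}
Let $d,d',\sig$ be as in (ii), let $a$ and $b$ be the endpoints of $d$, and
put
  $$ X:=(a+A)\cup(b+A),\qquad Y:=X\cup(X+\sig). $$
Since $\nu(d)=1$, we have $|X|=2|A|-2$. The set $X\cap(X+\sig)$ is the union
of the four sets $(x+A)\cap(y+\sig+A)$ with $x,y\in\{a,b\}$. Two of these
have size $2\nu(\sig)$, and the other two have size $2\nu(d')=2$. Hence
\begin{equation}\label{e:Y}
  |Y|\ge4|A|-8-4\nu(\sig).
\end{equation}
As $|Y|\le2^r$, we get $\nu(\sig)>1$. Thus the sum of two distinct edges is
never an edge, and since $0\notin D(A)$, this proves (i).

The set $Y$ is a union of cosets of the subgroup $K:=\{0,d,d',\sig\}$. If
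$\{f,f'\}$ is one of the $p$ pairs, then $f,f'\notin X$ by \eqref{e:end}, so
the coset $f+K=\{f,f',f+d,f'+d\}$ misses $Y$. By (i), the only edges in this
coset are $f$ and $f'$, so different pairs give different cosets. Therefore
$|Y|\le2^r-4p$, and (ii) follows from \eqref{e:Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, assuming Theorem \ref{t:round}]
Put $A_0:=A\cup\{0\}$. Since $B\cup2B=2(B\cup\{0\})$ for every non-empty set
$B$, the set $A$ is a minimal $1$-saturating set if and only if $2A_0=\Fr$
and no element of $A$ is isolated in $\Gam(A_0)$.

If $A$ has the stated form, then $A_0=s+(S\cup\{0\})$. Hence
$2A_0=S\cup2S=\Fr$, and $\Gam(A_0)$ has no isolated vertices by
\eqref{e:star}.

Conversely, let $A$ be a minimal $1$-saturating set. Suppose first that $0$
is isolated in $\Gam(A_0)$. Then every edge of $\Gam(A_0)$ is an edge of
$\Gam(A)$. Thus $A$ is round, and $\Gam(A)$ is a star by
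Theorem~\ref{t:round}; let $u$ be its center. Every $x\in A\stm\{u\}$ has a
neighbor in $\Gam(A_0)$, which can only be $u$; so $x+u\in D(A_0)$. However,
$u$ is not adjacent to $0$ in $\Gam(A_0)$, whence $u=x+y$ for some
$x,y\in A\stm\{u\}$. This gives $x+u$ the second representation $0+y$, a
contradiction.

It follows that $A_0$ is round. By Theorem~\ref{t:round} and \eqref{e:star},
we have $A_0=s+(S\cup\{0\})$ with $S$ sum-free. Here $s\in S\cup\{0\}$
because $0\in A_0$, and $S$ is maximal because $S\cup2S=2A_0=\Fr$.
\end{proof}

\section{Star Forests: Reduction to a Single Case.}\label{s:stars}

For the rest of the paper, $A\seq\Fr$ is a round set with $|A|>M_r$. We write
$n:=|A|$ and $N:=2^r$. Then
\begin{equation}\label{e:size}
  n>\frac3{10}\,N+3>\frac14\,N+3,
\end{equation}
so Proposition~\ref{p:basic} applies.

Among the spanning subgraphs of $\Gam(A)$ without isolated vertices, fix a
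minimal one, $F$. Every edge of $F$ has an endpoint of degree $1$ in $F$, so
the components of $F$ are stars, each with at least two vertices. Let $c$ be
the number of these stars, $k$ the number of vertices in the smallest one,
and $e$ the number of edges of $F$; thus
  $$ k\ge2,\qquad kc\le n,\qquad e=n-c\ge c. $$
As $\Gam(A)$ has no triangles, Theorem~\ref{t:round} will follow once we show
that $c=1$.

The first lemma, and its proof, adapt \cite[Proposition~10]{gl} to $F$.

\begin{lemma}\label{l:pack}
We have $k+c\ge2n-N/2$.
\end{lemma}

\begin{proof}
Take an edge $d$ of the smallest star, with endpoints $a$ and $b$. The set
$X:=(a+A)\cup(b+A)$ has $2n-2$ elements and satisfies $X+d=X$. Let $E$ be the
set of the $e-k+1$ edges of the other stars. By \eqref{e:end}, both $E$ and
$E+d$ miss $X$, and they miss each other since $D(A)$ is sum-free. Hence
$2n-2+2(n-c-k+1)\le N$.
\end{proof}

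The counterpart of the next lemma in \cite[Section~6]{gl} is derived from
Kneser's theorem. The pigeonhole principle turns out to be enough.

\begin{lemma}\label{l:two}
We have $c\ne2$.
\end{lemma}

\begin{proof}
Suppose that $F$ consists of two stars, with centers $u_1$ and $u_2$. Then
$d_0:=u_1+u_2$ is an edge of $\Gam(A)$. Otherwise, $u_1+u_2=x+y$ with
$x,y\in A\stm\{u_1,u_2\}$ and with $x$ adjacent to $u_1$, say, and the edge
$x+u_1$ has the second representation $y+u_2$.

For $i\in\{1,2\}$, choose a neighbor $v_i$ of $u_i$ in $F$ and put
$d_i:=u_i+v_i$. The edges $d_0,d_1,d_2$ are distinct and add up to
$v_1+v_2\ne0$, so they generate a subgroup $L$ of order $8$. Regard each
coset of $L$ as a cube, in which two points are at distance $1$ if they
differ by $d_0$, $d_1$, or $d_2$.

The cube $u_1+L$, which contains $u_1,u_2,v_1,v_2$, splits into four pairs
with sum $d_0$. Only one of these pairs lies in $A$, so this cube has at most
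five points of $A$. Since $n>N/4+3=5+2(N/8-1)$, some other cube contains
three points of $A$. No two of the three are at distance $1$, as the $d_i$
are uniquely representable. Nor are two of them antipodal, for the third
would be at distance $1$ from one of those. Their differences are therefore
$d_0+d_1$, $d_0+d_2$, and $d_1+d_2$, and we can write the three points as
  $$ z,\qquad z+d_0+d_1=z+u_2+v_1,\qquad z+d_0+d_2=z+u_1+v_2. $$
Thus $z+u_2\in v_1+A$ and $z+u_1\in v_2+A$, while
$z\notin\{u_1,u_2,v_1,v_2\}$. By \eqref{e:end}, the vertex $z$ is adjacent to
neither center, a contradiction.
\end{proof}

If $k\ge3$ and $c\ge3$, then Lemma~\ref{l:pack} and the inequality
$(k-3)(c-3)\ge0$ give
  $$ 6n-\frac32\,N\le3(k+c)\le kc+9\le n+9, $$
that is, $n\le\frac3{10}\,N+\frac95$, contrary to \eqref{e:size}. Together
with Lemma~\ref{l:two}, this shows that $c=1$ whenever $k\ge3$.

\section{Counting Pairs of Edges: The Remaining Case.}\label{s:pairs}

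We now assume that $k=2$ and obtain a contradiction. Put
  $$ \mu:=n-\frac14\,N-4, $$
so that Lemma~\ref{l:pack} reads
\begin{equation}\label{e:c}
  c\ge2\mu+6.
\end{equation}
We first put the assumption $n>M_r$ in the form in which it will be used.

\begin{claim}\label{m:mu}
We have $6\mu\ge n-1$; in particular, $\mu>0$.
\end{claim}

\begin{proof}
The assertion is equivalent to $10n\ge3N+46$ and so, $N$ being even, to
$10n>3N+44$. This is clear if $n>\frac3{10}\,N+\frac92$, so let
$n>\frac{11}{36}\,N+3$. If $N\ge256$, then $10n>3N+N/18+30>3N+44$. If
$N=128$, then $n\ge43$, which also suffices. Smaller values of $N$ do not
occur: \eqref{e:c} and $c\le n/2$ give $3n\le N+4$, whereas $n\ge23$ for
$N=64$, and $3n>\frac{11}{12}\,N+9>N+4$ for $N\le32$.
\end{proof}

Mark one edge in each star of $F$. Call an unordered pair of edges of $F$
\emph{good} if the two edges lie in different stars and at least one of them
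is marked. For $\sig\ne0$, let $\rho(\sig)$ be the number of good pairs with
sum $\sig$. Two stars with $e_1$ and $e_2$ edges produce $e_1+e_2-1$ good
pairs, whence
\begin{equation}\label{e:total}
  \sum_{\sig\ne0}\rho(\sig)=(c-1)e-\binom c2=\frac12\,(c-1)(2e-c).
\end{equation}

\begin{claim}\label{m:pairs}
If $\rho(\sig)>0$, then
  $$ \nu(\sig)-\rho(\sig)\ge\mu
     \qquad\text{and}\qquad \nu(\sig)+\rho(\sig)\le\frac e2. $$
\end{claim}

\begin{proof}
Distinct pairs with the same sum are disjoint, so the union $Q$ of the good
pairs with sum $\sig$ consists of $2\rho(\sig)$ edges. At least $\rho(\sig)$
of them are marked, so $Q$ meets at least $\rho(\sig)$ stars, and one of
these stars contains at most two edges of $Q$. Let $d\in Q$ be an edge of
this star. At least $\rho(\sig)-2$ of our pairs have both edges in other
stars, and Proposition~\ref{p:basic}\,(ii), with $d':=d+\sig$, gives the
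first inequality.

For the second, let $P:=A\cap(A+\sig)$, and note that $\sig\notin D(A)$ by
Proposition~\ref{p:basic}\,(i). No two vertices $x,y\in P$ are adjacent, as
the edge $x+y$ would have the second representation $(x+\sig)+(y+\sig)$.
(This is observed, for one particular $\sig$, in \cite[Section~8]{gl}.)
Choosing for every $x\in P$ an edge $x+y$ of $F$ at $x$, we therefore get
$|P|=2\nu(\sig)$ distinct edges. None of them is in $Q$. Indeed, the partner
of $x+y$ in its good pair would be $y+(x+\sig)\in y+A$. By \eqref{e:end},
this partner would have $y$ as an endpoint, and so would lie in the same star
as $x+y$, which is not allowed. Hence $2\nu(\sig)+2\rho(\sig)\le e$.
\end{proof}

If $\rho(\sig)>0$, then Claim~\ref{m:pairs} gives
  $$ e\big(\nu(\sig)-\rho(\sig)\big)\ge e\mu
                                \ge2\mu\big(\nu(\sig)+\rho(\sig)\big). $$
Rearranging, and then using Claim~\ref{m:mu} in the form $6\mu\ge e+c-1$, we
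obtain
  $$ 3(e+2\mu)\,\rho(\sig)\le3(e-2\mu)\,\nu(\sig)\le(2e-c+1)\,\nu(\sig). $$
The inequality between the outer terms also holds when $\rho(\sig)=0$, since
$e\ge c$. Summing it over all $\sig\ne0$, and using \eqref{e:total} and
$\sum_{\sig\ne0}\nu(\sig)=\binom n2$, we get
  $$ 3(e+2\mu)(c-1)(2e-c)\le(2e-c+1)\,n(n-1). $$
As $e\ge c$, we have $(c-1)(2e-c)\ge(c-2)(2e-c+1)$, and therefore
\begin{equation}\label{e:last}
  3(e+2\mu)(c-2)\le n(n-1).
\end{equation}

On the other hand, $e\ge c\ge2\mu+6>6$ by \eqref{e:c}, so that
\begin{align*}
  (e+2\mu)(c-2) &= (2\mu+4)(n-6)+(c-2\mu-6)(e-4) \\
                &\ge (2\mu+4)(n-6).
\end{align*}
By \eqref{e:last} and Claim~\ref{m:mu}, it follows that
$(n+11)(n-6)\le n(n-1)$, that is, $n\le11$. This contradicts $n=e+c>12$.

Thus $k\ge3$, and hence $c=1$. This proves Theorem~\ref{t:round}, and with it
Theorem~\ref{t:main}. \qed

\end{document}
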